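\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\fg{\mathfrak g}
\def\fb{\mathfrak b}
\def\fn{\mathfrak n}
\def\fsl{\mathfrak{sl}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sign}{sign}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title{Arc spaces of square-zero matrices and classical freeness at denominator two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the simple affine vertex algebra $L_{-n/2}(\fsl_n)$ is classically free for every odd $n\geq 3$. This settles, in all ranks, the denominator two case of a conjecture of Kang, Lawrie and Song on boundary admissible levels in type $A$. The conjecture is known to fail at denominator four. We also show that the variety of square-zero matrices of bounded rank has an integral arc space, and we compute its Hilbert series.
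\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical freeness}
The use of commutative algebra to study vertex algebras goes back to Zhu \cite{Z}, who attached to a vertex algebra $\cV$ the commutative ring $R_\cV=\cV/C_2(\cV)$. Li \cite{Li} showed that $R_\cV$ is the degree zero part of the graded ring $\gr\cV$ of a canonical filtration, and that it generates $\gr\cV$ as a differential ring.

We work over $\C$. For $R=\C[x_1,\dots,x_m]/(g_1,\dots,g_l)$, put $x_i(z)=\sum_{k\geq0}x_i^{(k)}z^k$. The coordinate ring $J_\infty R$ of the arc space is the quotient of $\C[x_i^{(k)}]$ by the coefficients of the series $g_j(x_1(z),\dots,x_m(z))$. Li's theorem gives a surjection
\begin{equation}\label{eq:Li}
J_\infty R_\cV\longrightarrow \gr\cV,
\end{equation}
and $\cV$ is called \emph{classically free} if it is an isomorphism \cite{EH,AEH}. Examples include the Virasoro minimal models of type $(2,2m+1)$ \cite{EH}, the algebras $L_k(\mathfrak{sp}_{2n})$ at positive integer levels \cite{LS2}, and $L_1(\fsl_n)$ \cite{Ka}.

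\subsection{Boundary admissible levels}
The boundary admissible levels of $\fg=\fsl_n$ are $k=-n+n/u$, where the denominator $u$ is a positive integer prime to $n$. Write $(c;q)_m=\prod_{i=0}^{m-1}(1-cq^i)$ and $(c)_m=(c;q)_m$, and let $y_1,\dots,y_n$ be the coordinates of the diagonal torus. By Kac and Wakimoto \cite{KW},
\begin{equation}\label{eq:KW}
\ch L_{-n+n/u}(\fsl_n)=\frac{(q^u;q^u)_\infty^{n-1}}{(q)_\infty^{n-1}}\prod_{i\neq j}\frac{(q^uy_i/y_j;q^u)_\infty}{(qy_i/y_j)_\infty},
\end{equation}
where $q$ records the conformal weight.

In their work on Argyres--Douglas theories, Kang, Lawrie and Song \cite{KLS} conjectured classical freeness for a family that includes all these algebras. The case $n=2$ had been conjectured in \cite{AEH}, and was proved by Arakawa and Dai \cite{AD1}. They then showed that the conjecture fails for $u=4$ and every odd $n\geq3$ \cite{AD2}. The problem is therefore to find where it holds. In this paper we settle $u=2$. We make no claim about the other denominators.

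\subsection{Arc spaces of square-zero matrices}
Let $X=(x_{ij})$ be a generic $n\times n$ matrix. For $1\leq r\leq n/2$, let
\[
R_r=\C[X]\big/\big(X^2,\ \tr X,\ \text{the $(r+1)$-minors of }X\big).
\]
Its spectrum is supported on the closure of the nilpotent orbit of Jordan type $(2^r,1^{n-2r})$. The arc space of a variety need not be reduced \cite{AL}. It is known to be reduced for the nilpotent cone \cite{EF} and for determinantal varieties \cite{LS1}.

For weakly decreasing $\nu\in\mathbb Z^n$, let $P_\nu=P_\nu(y;q,0)$ be the Macdonald Laurent polynomial with second parameter zero \cite{M}. For a partition $\lambda$ with conjugate $\lambda'$ and $\lambda_1\leq r$, put
\[
W_\lambda=P_{(\lambda_1',\dots,\lambda_r',0,\dots,0,-\lambda_r',\dots,-\lambda_1')},\qquad
(q)_\lambda=\prod_{j\geq1}(q)_{\lambda'_j-\lambda'_{j+1}}.
\]
Using Gaussian binomial coefficients, define
\begin{equation}\label{eq:F}
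F_\mu=\sum_{\lambda\subset\mu}W_\lambda\prod_{j\geq1}(-1)^{d_j}q^{d_j\lambda_j'+\binom{d_j+1}2}\qbin{\mu_j'-\mu_{j+1}'}{d_j},
\qquad d_j=\mu_j'-\lambda_j'.
\end{equation}
In characters of arc algebras, $x_{ij}^{(k)}$ has weight $sq^ky_i/y_j$.

\begin{thm}\label{thm:arc}
For all $n$ and $1\leq r\leq n/2$, the ring $J_\infty R_r$ is an integral domain, and
\[
\ch J_\infty R_r=\sum_{\mu_1\leq r}\frac{s^{|\mu|}F_\mu}{(q)_\mu}.
\]
\end{thm}

\subsection{Application to vertex algebras}
The following is our main result.

\begin{thm}\label{thm:main}
For every odd $n\geq3$, the vertex algebra $L_{-n/2}(\fsl_n)$ is classically free.
\end{thm}

The proof also determines the character of Li's filtration. Define the following sum over pairs of partitions:
\begin{equation}\label{eq:H}
H_r(s,t)=\sum_{\mu_1,\kappa_1\leq r}\frac{s^{|\mu|}t^{|\kappa|}F_\mu}{(q)_\mu(q)_\kappa}\;
q^{\sum_{j=1}^r\left(\kappa_j'(\kappa_j'-1)+\mu_j'\kappa'_{r+1-j}\right)}.
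\end{equation}

\begin{cor}\label{cor:main}
Let $n=2N+1\geq3$ and $\cV=L_{-n/2}(\fsl_n)$.
\begin{enumerate}
\item If the part of $\gr\cV$ of Li degree $d$ and conformal weight $\Delta$ is counted with $s^{\Delta-d}q^d$, then $\ch\gr\cV=H_N(s,s^2)$.
\item The nilradical of $\gr\cV$ is the differential ideal generated by the symbol of the conformal vector. The quotient by it is $J_\infty R_N$.
\end{enumerate}
\end{cor}

Like Arakawa and Dai in the case $n=2$, we bound the arc algebra of a degeneration of $R_\cV$ and compare the bound with \eqref{eq:KW}. We filter by products of derivatives of minors, which are the generators used by Linshaw and Song for determinantal varieties \cite{LS1}; see also \cite{FKM}. The main step is to identify the graded pieces with sections of line bundles on a complete intersection in the Grothendieck--Springer resolution. There we can apply a vanishing theorem of Broer \cite{B}. The conformal vector is treated by the Gordon filtration of \cite{FS,FJMMT}.

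\section{Products of minors}

\subsection{The ring $\bar R_r$}
Fix $1\leq r\leq n/2$. Let $\bar R_r$ be the quotient of $\C[X,T]$ by the entries of $X^2$, by $\tr X$, and by
\begin{equation}\label{eq:TM}
T^{r+1-j}M(X),\qquad M\text{ a $j$-minor},\quad 0\leq j\leq r+1.
\end{equation}
The $0$-minor is $1$. Let $\cA=J_\infty\bar R_r$, and give $T^{(k)}$ the weight $tq^k$. The part of $\cA$ of degree zero in the $T^{(k)}$ is $J_\infty R_r$. Transposition preserves the relations, so $\cA$ and its graded dual have the same character. Inequalities between characters are meant coefficientwise.

\subsection{The modules $\cF_\mu$}
Let $\mu=(\mu_1\geq\dots\geq\mu_a>0)$ be a partition. Let $V=\C^n$ have basis $v_1,\dots,v_n$, and let $\C^{2a}$ have ordered basis $e_{-a},\dots,e_{-1},e_1,\dots,e_a$. The Lie algebra $\mathfrak{gl}(V\otimes\C^{2a})$ acts by derivations on
\[
\Lambda=\textstyle\bigwedge(V\otimes\C^{2a}).
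\]
We write $E_{ij}$ both for a matrix unit on $\C^{2a}$ and for the operator $1\otimes E_{ij}$. The $GL_{2a}$-weight space of weight $\gamma$ is $\Lambda_\gamma\cong\bigotimes_i\bigwedge^{\gamma_i}V$. Put
\[
\gamma(\mu)=(n-\mu_a,\dots,n-\mu_1,\mu_1,\dots,\mu_a).
\]

Let $\omega$ be the wedge product of all $v_k\otimes e_{-i}$ with $i>0$, and let
\[
\Omega_\mu=\prod_{i=1}^a\frac{(X(z_i)\otimes E_{i,-i})^{\mu_i}}{\mu_i!}\;\omega .
\]
The operators $A\otimes E_{i,-j}$ with $i,j>0$ commute with each other. The vector $\Omega_\mu$ has weight $\gamma(\mu)$. Up to sign, its coordinates are all the products $M_1(X(z_1))\cdots M_a(X(z_a))$, where $M_i$ is a $\mu_i$-minor.

Write $\C[z]=\C[z_1,\dots,z_a]$, and let $S_\mu\subset S_a$ be the stabilizer of $\mu$. An element $\sigma\in S_\mu$ acts on $\Lambda_{\gamma(\mu)}[z]$ by $z_i\mapsto z_{\sigma(i)}$ and $e_{\pm i}\mapsto e_{\pm\sigma(i)}$, followed by multiplication by $\sign(\sigma)^n$. With this sign, $\Omega_\mu$ is invariant. The current algebra $\fg[\zeta]$ acts by
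\[
A\zeta^k\longmapsto\sum_{i=1}^a z_i^k\,A\otimes(E_{ii}+E_{-i,-i}),
\]
and commutes with $S_\mu$.

Now suppose that $2\mu_1\leq n$. Let $\cF_\mu$ be the set of $f\in\Lambda_{\gamma(\mu)}[z]$ such that
\begin{align}
&E_{-i,i}f=0 &&(1\leq i\leq a),\label{eq:F1}\\
&(z_i-z_j)^{k+l}\ \text{ divides }\ E_{ij}^kE_{-j,-i}^lf&&(1\leq i<j\leq a,\ \ k,l\geq0).\label{eq:F2}
\end{align}
Let $v_\mu\in\Lambda_{\gamma(\mu)}$ be the tensor product of the highest weight vectors of the exterior powers of $V$. It is $S_\mu$-invariant. We prove the next lemma in Section \ref{sec:free}.

\begin{lemma}\label{lem:free}
$\cF_\mu=\C[z]\,U(\fg[\zeta])v_\mu$. This is a free graded $\C[z]$-module, and the graded $SL_n$-character of $\cF_\mu/(z_1,\dots,z_a)\cF_\mu$ is $F_\mu$.
\end{lemma}

For $\mu=(1^a)$ the last quotient is a fusion power of the adjoint representation. These were studied by Ravinder \cite{Ra}.

\begin{cor}\label{cor:basis}
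$\cF_\mu$ has a $\C[z]$-basis of homogeneous $S_\mu$-invariant weight vectors. Moreover, $\cF_\mu^{S_\mu}=U(\fg[\zeta])v_\mu$, and this space has character $F_\mu/(q)_\mu$.
\end{cor}

\begin{proof}
The elements of $U(\fg[\zeta])v_\mu$ are invariant, and by Lemma \ref{lem:free} we can choose a basis among them. This gives the character, and shows that
\[
\cF_\mu^{S_\mu}=U(\fg[\zeta])\,\C[z]^{S_\mu}v_\mu.
\]
If $H$ is the $j$th simple coroot and $j\leq n/2$, then $H\zeta^k$ multiplies $v_\mu$ by a nonzero constant times $\sum_{\mu_i=j}z_i^k$. These power sums generate $\C[z]^{S_\mu}$.
\end{proof}

\subsection{A filtration}
Fix $m,l\geq0$. Let $\cA^*$ be the graded dual of the part of $\cA$ of degree $m$ in the $x_{ij}^{(k)}$ and degree $l$ in the $T^{(k)}$. For $\xi\in\cA^*$ and $\mu\vdash m$, define the vector-valued polynomial
\[
f_{\xi,\mu}(z,w)=\xi\big(\Omega_\mu\,T(w_1)\cdots T(w_l)\big).
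\]
It is $S_\mu$-invariant and symmetric in $w$. It is zero if $\mu_1>r$. Order the partitions of $m$ lexicographically, and put
\[
\cA^*_{\leq\mu}=\{\xi\in\cA^*\mid f_{\xi,\nu}=0\text{ for all }\nu>\mu\}.
\]
The kernel of $\xi\mapsto f_{\xi,\mu}$ on this space is the preceding term of the filtration. For the smallest partition $(1^m)$ the kernel is zero.

\begin{lemma}\label{lem:lands}
If $\mu_1\leq r$ and $\xi\in\cA^*_{\leq\mu}$, then $f_{\xi,\mu}\in\cF_\mu\otimes\C[w]$.
\end{lemma}

\begin{proof}
Write $X=X(z_i)$. The $i$th factor of $\Omega_\mu$ is a weight component of
\[
\textstyle\bigwedge_{k=1}^n(v_k\otimes e_{-i}+Xv_k\otimes e_i).
\]
Since $X^2=0$, the operator $\exp(cE_{-i,i})$ has the effect of replacing each $v_k$ by $(1+cX)v_k$. So it multiplies this vector by $\det(1+cX)$. The determinant is $1$, because all positive powers of $X$ have trace zero. This proves \eqref{eq:F1}.

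Fix $i<j$, and put $p=\mu_i$, $p'=\mu_j$, $h=p+p'$ and $\delta=z_j-z_i$. With new variables $\alpha,\beta$, let
\begin{equation}\label{eq:g}
g=\exp\Big(\frac\beta\delta E_{ij}-\frac\alpha\delta E_{-j,-i}\Big).
\end{equation}
Condition \eqref{eq:F2} says that $gf_{\xi,\mu}$ has no pole along $\delta=0$. The operator $g$ fixes $\omega$. It commutes with $\Phi=X(z_i)\otimes E_{i,-i}$, and it conjugates $X(z_j)\otimes E_{j,-j}$ to
\[
\Psi=X(z_j)\otimes\Big(E_{j,-j}+\frac\beta\delta E_{i,-j}+\frac\alpha\delta E_{j,-i}+\frac{\alpha\beta}{\delta^2}E_{i,-i}\Big).
\]
Note that $\Psi_1=\delta\Psi-(\alpha\beta/\delta)\Phi$ has no pole.

For a polynomial $\Theta$ in $\Phi,\Psi$, let $[\Theta]$ be obtained from the definition of $f_{\xi,\mu}$ by replacing the $i$th and $j$th operator factors of $\Omega_\mu$ by $\Theta$. Then $[\Phi^p\Psi^{p'}]=p!\,p'!\,gf_{\xi,\mu}$. If $k>p$ or $k<p'$, replacing the parts $p,p'$ by $k,h-k$ gives a partition larger than $\mu$, so $[\Phi^k\Psi^{h-k}]=0$. Hence, with a new variable $c$,
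\[
\big[(\Psi_1+c\Phi)^h\big]=\sum_{k=p'}^{p}\binom hk\Big(c-\frac{\alpha\beta}\delta\Big)^k\delta^{h-k}\,[\Phi^k\Psi^{h-k}].
\]
The left side is a polynomial in all the variables. The right side shows that it has degree at most $p$ in $c$, and that it is divisible by $(\delta c-\alpha\beta)^{p'}$ once $\delta$ is inverted. Since $\delta c-\alpha\beta$ is prime to $\delta$, the divisibility holds in the polynomial ring. So the coefficient of $c^p$ is divisible by $\delta^{p'}$. This coefficient is $\binom hp\delta^{p'}[\Phi^p\Psi^{p'}]$. Therefore $gf_{\xi,\mu}$ has no pole.
\end{proof}

\section{Hilbert series}

\subsection{The arc space of the orbit closure}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
Take $l=0$. Let $\cN$ be the nilradical of $J_\infty R_r$, and let $\cN^\perp\subset\cA^*$ be its annihilator. By Lemma \ref{lem:lands}, $\xi\mapsto f_{\xi,\mu}$ maps $\cA^*_{\leq\mu}$ into $\cF_\mu^{S_\mu}$. We claim that it maps $\cN^\perp\cap\cA^*_{\leq\mu}$ onto $\cF_\mu^{S_\mu}$ whenever $\mu_1\leq r$.

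For $A\in\fg$, the rule $X(z)\mapsto z^k[A,X(z)]$ defines a derivation of $J_\infty R_r$. It preserves $\cN$, since the characteristic is zero. Composing $\xi$ with it replaces every $f_{\xi,\nu}$ by $(A\zeta^k)f_{\xi,\nu}$. So the image in question is a $\fg[\zeta]$-submodule. By Corollary \ref{cor:basis}, it is enough to show that it contains $v_\mu$.

Let $X_0$ send $v_{n+1-k}$ to $c_kv_k$ for $1\leq k\leq r$, and kill the other basis vectors. It satisfies the relations of $R_r$. Let $\xi$ evaluate at the constant arc $X_0$ and take the coefficient of $\prod_kc_k^{\mu_k'}$. Then $\xi\in\cN^\perp$.

The nonzero $j$-minors of $X_0$ are $\pm\prod_{k\in I}c_k$, one for each $I\subset\{1,\dots,r\}$ of size $j$. So the nonzero coordinates of $f_{\xi,\nu}$ correspond to $0$-$1$ matrices with row sums $\nu$ and column sums $\mu'$. Such a matrix exists only if $\mu$ dominates $\nu$. For $\nu=\mu$ the only one is the diagram of $\mu$. Thus $\xi\in\cA^*_{\leq\mu}$ and $f_{\xi,\mu}=\pm v_\mu$, which proves the claim.

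The character formula follows from Corollary \ref{cor:basis}. Also $\cN^\perp=\cA^*$ for every $m$, so the graded ideal $\cN$ is zero. The arc space is irreducible by Kolchin's theorem \cite{Ko}.
\end{proof}

\subsection{An upper bound}

\begin{prop}\label{prop:bound}
$\ch J_\infty\bar R_r\leq H_r(s,t)$.
\end{prop}

\begin{proof}
Let $\mu_1\leq r$ and $\xi\in\cA^*_{\leq\mu}$. Expand $f_{\xi,\mu}$ in the basis of Corollary \ref{cor:basis}. By \eqref{eq:TM}, each coefficient lies in the space $\cM$ of polynomials $g(z,w)$ with the following properties:
\begin{enumerate}
\item $g$ is $S_\mu$-invariant in $z$ and symmetric in $w_1,\dots,w_l$;
\item $g$ vanishes when $r+1$ of the $w_k$ coincide;
\item $g$ vanishes when $r+1-\mu_i$ of the $w_k$ are equal to $z_i$.
\end{enumerate}
So this graded piece of $\cA^*$ has character at most $s^mt^lF_\mu\ch\cM$.

For $\kappa\vdash l$, let $g_\kappa$ be obtained by dividing the $w$-variables into blocks of sizes $\kappa_1,\kappa_2,\dots$ and setting the $k$th block equal to $w_k$. It is zero if $\kappa_1>r$. Filter $\cM$ by the conditions $g_\nu=0$ for all $\nu>\kappa$. Under these conditions, we show that $g_\kappa$ is divisible by
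\begin{equation}\label{eq:factor}
\prod_{k<k'}(w_k-w_{k'})^{2\kappa_{k'}}\prod_{i,k}(w_k-z_i)^{\max(0,\,\mu_i+\kappa_k-r)}.
\end{equation}

Take two blocks of sizes $p\geq p'$, and specialize the other blocks. Set $e$ of the $p+p'$ variables equal to $w+\delta$ and the rest equal to $w$. The power sums centered at $w$ become $e\delta,e\delta^2,\dots$. So the coefficient of $\delta^d$ in $g$ is a polynomial in $e$ of degree at most $d$. It vanishes at the $2p'$ values with $0\leq e<p'$ or $p<e\leq p+p'$. Hence it is zero for $d<2p'$. This gives the first product.

Next, expand $g$ about $z_i$ in the variables of the $k$th block. By (3), each monomial omits at most $r-\mu_i$ of them. This gives the second product.

The polynomial \eqref{eq:factor} is invariant under $S_\mu\times S_\kappa$, and its degree is the exponent of $q$ in \eqref{eq:H}. The invariant polynomials have Hilbert series $1/((q)_\mu(q)_\kappa)$. Summing over $\mu$ and $\kappa$ proves the proposition.
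\end{proof}

\section{Application}

In this section $n=2N+1\geq3$ and $\cV=L_{-n/2}(\fsl_n)$. Formula \eqref{eq:KW} becomes
\begin{equation}\label{eq:chV}
\ch\cV=\frac1{(q;q^2)_\infty^{n-1}\prod_{i\neq j}(qy_i/y_j;q^2)_\infty}.
\end{equation}

\subsection{Relations in Zhu's ring}
Let
\[
R=\C[X,T]/(X^2-T\cdot 1,\ \tr X),
\]
where $x_{ij}$ has conformal weight $1$ and $T$ has conformal weight $2$. The ring $R_\cV$ is known \cite{AY}, but we need only the following.

\begin{lemma}\label{lem:Zhu}
$R_\cV$ is a quotient of $R$.
\end{lemma}

\begin{proof}
$R_\cV$ is a quotient of $S(\fg)\cong\C[X]/(\tr X)$, and its weight two part is $\cV_2/L_{-1}\cV_1$. By \eqref{eq:chV}, $\cV_1\cong\fg$ and $\cV_2\cong S^2\fg$. The map $L_{-1}$ is injective on $\cV_1$, where $L_1L_{-1}=2$. So a copy of $\fg$ in $S^2\fg$ vanishes in $R_\cV$. There is exactly one such copy, spanned by the entries of $X^2-\frac1n\tr(X^2)\cdot1$.
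\end{proof}

\begin{lemma}\label{lem:degenerate}
Let $M$ be a $j$-minor, where $0\leq j\leq N+1$. Then $T^{N+1-j}M(X)\in T^{N+2-j}R$. Moreover, $T^{N+1}=0$ in $R$.
\end{lemma}

\begin{proof}
In $R$ we have $\tr X^{2k+1}=0$ and $\tr X^{2k}=nT^k$. So in $R[[\epsilon]]$,
\[
\det(1+\epsilon X)=(1-\epsilon^2T)^{n/2},\qquad (1+\epsilon X)^{-1}=\frac{1-\epsilon X}{1-\epsilon^2T}.
\]
By Jacobi's formula for the minors of an inverse matrix,
\[
(1-\epsilon^2T)^{n/2-j}M(1-\epsilon X)
\]
is an $(n-j)$-minor of $1+\epsilon X$, up to sign. Hence its coefficient of $\epsilon^{n+1-j}$ is zero. Since $n+1-j=j+2(N+1-j)$, this coefficient is
\[
\pm\binom{n/2-j}{N+1-j}T^{N+1-j}M(X)
\]
plus terms divisible by $T^{N+2-j}$. There are no further terms when $j=0$. The binomial coefficient is nonzero because $n$ is odd.
\end{proof}

\subsection{Classical freeness}
We need two identities, which we prove in Section \ref{sec:identities}.

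\begin{lemma}\label{lem:identities}
\leavevmode
\begin{enumerate}
\item $H_r(s,qs)=\sum_{\lambda_1\leq r}s^{|\lambda|}W_\lambda/(q)_\lambda$.
\item If $n=2N+1$, then $\sum_{\lambda_1\leq N}q^{|\lambda|}W_\lambda/(q)_\lambda$ equals the product \eqref{eq:chV}.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:degenerate}, every defining relation of $\bar R_N$ is the component of lowest $T$-degree of a relation of $R$. The same is then true of the coefficients of the corresponding series. Filter $J_\infty R$ by the powers of the ideal $(T^{(0)},T^{(1)},\dots)$. This filtration is finite in each conformal weight, and its graded ring is a quotient of $J_\infty\bar R_N$.

The conformal grading corresponds to $s=q$ and $t=q^2$. By \eqref{eq:Li}, Lemma \ref{lem:Zhu} and Proposition \ref{prop:bound},
\begin{equation}\label{eq:chain}
\ch\cV\leq\ch J_\infty R_\cV\leq\ch J_\infty R\leq\ch J_\infty\bar R_N\leq H_N(q,q^2).
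\end{equation}
The two ends are equal by Lemma \ref{lem:identities}. So \eqref{eq:Li} is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Equality in \eqref{eq:chain} gives $\gr\cV\cong J_\infty R$. It also shows that the graded ring of the above filtration is $J_\infty\bar R_N$, and that the bound of Proposition \ref{prop:bound} is attained. The jet degree is the Li degree, so (1) follows by setting $t=s^2$.

The element $T$ is a nonzero multiple of the symbol of the Sugawara vector. It is nilpotent, so its derivatives are nilpotent. By Lemma \ref{lem:degenerate} with $j=N+1$, we have $R/(T)=R_N$. Now (2) follows from Theorem \ref{thm:arc}.
\end{proof}

\section{Proof of Lemma \ref{lem:free}}\label{sec:free}

\subsection{Equivariant maps}
Let $B\subset GL_{2a}$ be the upper triangular group, with Lie algebra $\fb=\mathfrak t\oplus\fn$. For a $B$-stable closed conical subscheme $Z\subset\fb$ and a weight $\gamma$, consider the rational cohomology groups
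\[
H^p(Z,\gamma)=H^p\big(B,\C[Z]\otimes\Lambda\otimes\C_{-\gamma}\big).
\]
They are graded $SL_n$-modules. The group $H^0(Z,\gamma)$ consists of the regular maps $\phi:Z\to\Lambda$ with $\phi(bYb^{-1})=\gamma(b)^{-1}b\,\phi(Y)$. Put
\[
\chi(\gamma)=\sum_p(-1)^p\ch H^p(\fn,\gamma).
\]
We obtain $H^p(\fn,\gamma)$ from the $p$th cohomology of a line bundle on $GL_{2a}\times^B\fn$, by tensoring with $\Lambda$ and taking $GL_{2a}$-invariants. We use the following facts.
\begin{enumerate}
\item[(a)] If $\gamma_i-\gamma_j\geq-1$ for all $i<j$, then $H^p(\fn,\gamma)=0$ for $p>0$ \cite[Theorem 2.4]{B}.
\item[(b)] If $\gamma$ is a partition with parts at most $n$, then
\[
\chi(\gamma)=\sum_\nu K_{\nu\gamma}(q)s_{\nu'}(y)=P_{\gamma'}.
\]
Here the Kostka polynomials $K_{\nu\gamma}(q)$ are the graded multiplicities in the sections of the line bundle \cite{B}. The Schur functions $s_{\nu'}$ come from the Cauchy decomposition of $\Lambda$. For the last equality see \cite[VI.5]{M}.
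\item[(c)] If $\alpha$ is a simple root and $\langle\gamma,\alpha^\vee\rangle=-1$, then $\chi(\gamma)=q\chi(\gamma+\alpha)$. Indeed, the difference is the Euler characteristic of the hyperplane $Y_\alpha=0$ in $\fn$. This hyperplane is stable under the minimal parabolic of $\alpha$, and $\mathcal O_{\mathbb P^1}(-1)$ has no cohomology.
\item[(d)] For $\gamma$ as in (b), let $\fg[\zeta]$ act on $\bigotimes_i\bigwedge^{\gamma_i}V$ by evaluation at distinct points. The tensor product of the highest weight vectors is cyclic. The filtration induced by the $\zeta$-degree on $U(\fg[\zeta])$ has graded character $P_{\gamma'}$ \cite{CL}.
\end{enumerate}

\subsection{A complete intersection}
Let $\fb'\subset\fb$ consist of the matrices with diagonal part
\[
D(z)=\mathrm{diag}(z_a,\dots,z_1,z_1,\dots,z_a).
\]
For $Y\in\fb'$, let $Y_{[i]}$ be its central block with indices $-i,\dots,i$. Put $\pi_i(c)=\prod_{j=1}^i(c-z_j)$, and let $h_i$ be the $(-i,i)$ entry of $\pi_i(Y_{[i]})$. It is homogeneous of degree $i$. We claim that
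\begin{equation}\label{eq:corner}
\pi_i(Y_{[i]})\equiv h_iE_{-i,i}\pmod{h_1,\dots,h_{i-1}}.
\end{equation}
This is clear for $i=1$. For $i>1$, let $L$ be the span of the basis vectors of the block other than $e_i$. By induction, $\pi_{i-1}(Y_{[i]})$ maps $L$ into the span of $e_{-i}$. The operator $Y_{[i]}-z_i$ commutes with it, kills $e_{-i}$, and has image in $L$. So their product kills $L$ and has image in the span of $e_{-i}$. This proves \eqref{eq:corner}.

Thus $(h_1,\dots,h_i)$ is generated by the entries of the matrices $\pi_j(Y_{[j]})$ with $j\leq i$, and is $B$-stable. Modulo its predecessors, $h_i$ is a $B$-eigenvector of weight $-(\varepsilon_{-i}-\varepsilon_i)$, where the $\varepsilon_k$ are the standard weights.

Let $Z\subset\fb'$ be defined by $h_1,\dots,h_a$, and let $Z_i\subset\fn$ be defined by $h_1,\dots,h_i$. On $Z_a$ we have $Y^a=0$. A nilpotent orbit $O$ satisfying this equation has dimension at most $4a^2-4a$, and $\dim(O\cap\fn)=\frac12\dim O$ \cite[Theorem 3.3.7]{CG}. Hence
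\[
\dim Z_a\leq 2a^2-2a=\dim\fn-a.
\]
So $z_1,\dots,z_a,h_1,\dots,h_a$ is a regular sequence in $\C[\fb']$. In particular, $\C[Z]$ is Cohen--Macaulay and free over $\C[z]$.

\subsection{The character}
For $S\subset\{1,\dots,a\}$, let $\gamma_S=\gamma(\mu)+\sum_{i\in S}(\varepsilon_{-i}-\varepsilon_i)$. This is the weight obtained by lowering $\mu_i$ by one for each $i\in S$. Since $2\mu_1\leq n$, every $\gamma_S$ satisfies the hypothesis of (a).

Multiplication by $h_i$ gives short exact sequences
\[
0\to\C[Z_{i-1}](-i)\otimes\C_{-(\varepsilon_{-i}-\varepsilon_i)}\to\C[Z_{i-1}]\to\C[Z_i]\to0.
\]
By induction on $i$, we get $H^p(Z_i,\gamma_S)=0$ for $p>0$ and $S\subset\{i+1,\dots,a\}$. From now on write $\gamma=\gamma(\mu)$. It follows that $H^0(\fn,\gamma)\to H^0(Z_a,\gamma)$ is surjective, and that
\begin{equation}\label{eq:alt}
\ch H^0(Z_a,\gamma)=\sum_S(-1)^{|S|}q^{\sum_{i\in S}i}\,\chi(\gamma_S).
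\end{equation}

Suppose that $\mu_i=\mu_{i+1}$, $i\in S$ and $i+1\notin S$. Let $S'$ be obtained by replacing $i$ by $i+1$. Applying (c) once in each half of the weight gives $\chi(\gamma_S)=q^2\chi(\gamma_{S'})$. So the term of $S$ in \eqref{eq:alt} is $q$ times the term of $S'$.

Now fix the number $d_j$ of $i\in S$ with $\mu_i=j$, for each $j$, and put $\lambda_j'=\mu_j'-d_j$. The corresponding terms add up to $\prod_j\left[\begin{smallmatrix}\mu_j'-\mu_{j+1}'\\ d_j\end{smallmatrix}\right]$ times the term of
\[
S=\textstyle\bigcup_j\{\lambda_j'+1,\dots,\mu_j'\}.
\]
For this set, (b) gives $\chi(\gamma_S)=W_\lambda$ as characters of $SL_n$. Therefore \eqref{eq:alt} equals $F_\mu$.

The filtration of $\C[Z]$ by the powers of $(z_1,\dots,z_a)$ is finite in each degree. Its graded $B$-module is $\C[z]\otimes\C[Z_a]$. By the vanishing just proved, $H^0(Z,\gamma)$ is free over $\C[z]$, with fiber $H^0(Z_a,\gamma)$ at the origin. In the same way, $H^0(\fb,\gamma)$ is free over $\C[\mathfrak t]$, with fiber $H^0(\fn,\gamma)$. By the graded Nakayama lemma, the restriction map
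\begin{equation}\label{eq:onto}
H^0(\fb,\gamma)\longrightarrow H^0(Z,\gamma)
\end{equation}
is surjective.

\subsection{Generators}
Let $A\zeta^k$ act on equivariant maps by
\[
(A\zeta^k\phi)(Y)=(A\otimes Y^k)\phi(Y).
\]
At diagonal matrices this is the evaluation action. Since $\gamma$ is dominant, $\fn$ kills $v_\mu$. So the constant map $v_\mu$ lies in $H^0(\fb,\gamma)$.

By (d), the space $U(\fg[\zeta])v_\mu$ contains homogeneous weight vectors, with generating function $P_{\gamma'}$, whose values at a regular diagonal matrix are linearly independent. These vectors are independent over $\C[\mathfrak t]$. By (b), the submodule that they span has the same character as $H^0(\fb,\gamma)$, so it is the whole module. Applying \eqref{eq:onto}, we get
\[
H^0(Z,\gamma)=\C[z]\,U(\fg[\zeta])v_\mu.
\]

\subsection{Restriction to diagonal matrices}
It remains to show that $\phi\mapsto\phi(D(z))$ is a bijection from $H^0(Z,\gamma)$ to $\cF_\mu$. We check this in codimension one. A similar reduction is used for $\fb$ itself in \cite{GR}.

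Partition the indices into blocks, and restrict to the open set on which diagonal entries in different blocks are distinct. There, each $Y'\in\fb'$ is uniquely of the form $bYb^{-1}$, where $Y\in\fb'$ is block diagonal and $b\in B$ agrees with the identity inside the blocks. The entries of $b$ and $Y$ are regular functions of $Y'$. To see this, solve $Y'b=bY$ one superdiagonal at a time. Since the ideal of $Z$ is $B$-stable, its equations constrain only $Y$.

First let the $z_k$ be distinct, and use the blocks $\{\pm k\}$. The equations reduce to $Y=D(z)$. So $Z$ is smooth over this open set, and its fibers are $B$-orbits. The stabilizer of $D(z)$ is generated by the torus and the subgroups $\exp(\C E_{-k,k})$. Hence equivariant maps $\phi$ over this open set correspond to $\Lambda_\gamma$-valued functions $f(z)=\phi(D(z))$ that satisfy \eqref{eq:F1}. Since $\C[Z]$ is free over $\C[z]$, our map is injective.

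Now let $f$ be a polynomial satisfying \eqref{eq:F1}. We must show that $\phi$ extends to $Z$ if and only if \eqref{eq:F2} holds. The scheme $Z$ is Cohen--Macaulay and flat over $\C^a$, so we may discard closed sets of codimension two in $Z$ or in $\C^a$. We therefore fix $i<j$ and allow only the coincidence $z_i=z_j$.

Use the block $\{-j,-i,i,j\}$ and the remaining blocks $\{\pm k\}$. On each block, the factors of $\pi_1,\dots,\pi_a$ that belong to other blocks are invertible. So the equations say that the small blocks of $Y$ are scalar, and that the large block is
\[
\begin{pmatrix}z_j&\alpha&p&c\\0&z_i&0&p'\\0&0&z_i&\beta\\0&0&0&z_j\end{pmatrix},
\qquad (z_j-z_i)c+\alpha p'+p\beta=0.
\]
The locus $\alpha=z_j-z_i=0$ has codimension two, so we may assume $\alpha\neq0$.

Let $Y_0$ be obtained from $Y$ by setting $p=p'=c=0$. Direct multiplication gives
\[
Y=b_0Y_0b_0^{-1},\qquad b_0=1-\frac p\alpha E_{-i,i}-\frac c\alpha E_{-i,j},\qquad Y_0=gD(z)g^{-1},
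\]
where $g$ is as in \eqref{eq:g}. Thus $\phi(Y)=b_0\,gf$. The matrix $b_0$ is regular and invertible. So $\phi$ is regular along $z_i=z_j$ exactly when $gf$ is, and this is condition \eqref{eq:F2}. The proof of Lemma \ref{lem:free} is complete.\qed

\section{Proof of Lemma \ref{lem:identities}}\label{sec:identities}

\subsection{The first identity}
Substitute \eqref{eq:F} into \eqref{eq:H} with $t=qs$, and collect the terms that contain $W_\lambda$. Put
\[
m_j=\lambda_j'-\lambda_{j+1}',\qquad c_j=sq^{\lambda_j'},\qquad K_j=\kappa'_{r+1-j}\qquad(1\leq j\leq r),
\]
and $c_0=K_0=0$. Since $\mu_j'-\mu_{j+1}'-d_j=m_j-d_{j+1}$, the sums over the $d_j$ are independent. By the $q$-binomial theorem, they are
\[
\sum_d\frac{(-c_1q^{1+K_1})^dq^{\binom d2}}{(q)_d}=(c_1q^{1+K_1})_\infty
\]
for $j=1$, and
\[
\sum_d\frac{(-c_jq^{1+K_j})^dq^{\binom d2}}{(q)_d(q)_{m_{j-1}-d}}=\frac1{(q)_{m_{j-1}}}\,\frac{(c_jq^{1+K_j})_\infty}{(c_{j-1}q^{1+K_j})_\infty}
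\]
for $j\geq2$. So the coefficient of $W_\lambda$ is $s^{|\lambda|}/(q)_\lambda$ times
\begin{equation}\label{eq:tele}
\sum_{0\leq K_1\leq\dots\leq K_r}\ \prod_{j=1}^r\frac{c_j^{K_j}q^{K_j^2}}{(q)_{K_j-K_{j-1}}}\,\frac{(c_jq^{1+K_j})_\infty}{(c_{j-1}q^{1+K_j})_\infty}.
\end{equation}

The finite Durfee identity, a limiting case of the $q$-Chu--Vandermonde sum, reads
\[
\sum_{K=0}^L\frac{c^Kq^{K^2}(cq^{1+K})_\infty}{(q)_K(q)_{L-K}}=\frac{(cq^{1+L})_\infty}{(q)_L}.
\]
If $r>1$, use it to sum over $K_1$. The result is a sum of the form \eqref{eq:tele} in $c_2,\dots,c_r$. For $r=1$, the limit $L\to\infty$ shows that \eqref{eq:tele} equals $1$. Hence it equals $1$ for all $r$, which proves (1).

\subsection{The second identity}
This is a vanishing integral of the kind studied by Rains and Vazirani \cite{RV}. We give a direct proof. Let $\CT$ denote the constant term in $y$, and put
\[
\Delta_q=\frac{(q)_\infty^{n-1}}{n!}\prod_{i\neq j}(y_i/y_j)_\infty.
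\]
For $I\subset\{1,\dots,n\}$, let $\tau_I$ multiply $y_i$ by $q$ for each $i\in I$, and set
\[
A_I^{\pm}=\prod_{i\in I,\,k\notin I}\frac1{1-(y_i/y_k)^{\pm1}},\qquad D_j^\pm=\sum_{|I|=j}A_I^\pm\tau_I^{\pm1}.
\]
We use the orthogonality relations, the eigenvalue equations and the Pieri rule from \cite[VI.9, VI.4, VI.6]{M}:
\begin{gather}
\CT\big[P_\nu(y)P_\eta(y^{-1})\Delta_q\big]=\delta_{\nu\eta}\prod_{i=1}^{n-1}(q)_{\nu_i-\nu_{i+1}},\label{eq:orth}\\
D_j^+P_\nu=q^{\nu_{n+1-j}+\dots+\nu_n}P_\nu,\qquad D_j^-P_\nu=q^{-\nu_1-\dots-\nu_j}P_\nu,\label{eq:eig}\\
(y_1+\dots+y_n)P_\nu=\sum_{i=1}^n\psi_iP_{\nu+\varepsilon_i}.\label{eq:pieri}
\end{gather}
Here $\psi_1=1$, and $\psi_i=1-q^{\nu_{i-1}-\nu_i}$ for $i>1$.

Put $\langle f\rangle=\CT[f\Delta_{q^2}]$. The product \eqref{eq:chV} equals $\Delta_{q^2}/\Delta_q$. By \eqref{eq:orth}, the coefficient of $P_\eta$ in its $q$-adic expansion is $\langle P_\eta\rangle/\prod_{i<n}(q)_{\eta_i-\eta_{i+1}}$. Call $\eta$ \emph{self-dual} if $\eta_{n+1-i}=-\eta_i$ for all $i$. We must show that $\langle P_\eta\rangle=0$ unless $\eta$ is self-dual, and that in the self-dual case
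\begin{equation}\label{eq:value}
\langle P_\eta\rangle=q^{\eta_1+\dots+\eta_N}\prod_{j=1}^N(q)_{\eta_j-\eta_{j+1}}.
\end{equation}

We may take $0<|q|<1$. The functions $A_I^\pm\Delta_{q^2}$ are holomorphic on $(\C^\times)^n$. Comparing factors gives
\[
\tau_I^{-2}(A_I^+\Delta_{q^2})=A_I^-\Delta_{q^2}.
\]
Since $\tau_I$ preserves constant terms, all Laurent polynomials $f,g$ satisfy
\begin{equation}\label{eq:shift}
\big\langle g\,A_I^+\,\tau_If\big\rangle=\big\langle(\tau_I^{-2}g)\,A_I^-\,\tau_I^{-1}f\big\rangle.
\end{equation}
Take $g=1$ and sum over $|I|=j$. We get $\langle D_j^+P_\eta\rangle=\langle D_j^-P_\eta\rangle$ for all $j$. By \eqref{eq:eig}, this proves the vanishing.

Next take $g=\sum_{i\in I}y_i$, so that $\tau_I^{-2}g=q^{-2}g$. We have
\[
\sum_{|I|=j}\Big(\sum_{i\in I}y_i\Big)A_I^\pm\tau_I^{\pm1}=\frac{[D_j^\pm,\,y_1+\dots+y_n]}{q^{\pm1}-1}.
\]
So \eqref{eq:eig}, \eqref{eq:pieri} and \eqref{eq:shift} give
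\[
q^{\nu_{n+1-j}+\dots+\nu_n}\sum_{i>n-j}\psi_i\langle P_{\nu+\varepsilon_i}\rangle
=q^{-2-\nu_1-\dots-\nu_j}\sum_{i\leq j}\psi_i\langle P_{\nu+\varepsilon_i}\rangle.
\]

Let $\eta\neq0$ be self-dual. Choose $j\leq N$ with $\eta_j>\eta_{j+1}$, and put $\nu=\eta-\varepsilon_j$. Only the term $i=n+1-j$ survives on the left, and only $i=j$ survives on the right. Thus
\[
\langle P_\eta\rangle=q\,\frac{1-q^{\eta_j-\eta_{j+1}}}{1-q^{\eta_{j-1}-\eta_j+1}}\,\langle P_{\eta-\varepsilon_j+\varepsilon_{n+1-j}}\rangle,
\]
where the denominator is omitted when $j=1$. The right side of \eqref{eq:value} satisfies the same recursion. Also $\langle1\rangle=1$, by \eqref{eq:orth} with $q^2$ in place of $q$. This proves \eqref{eq:value}, and hence (2).\qed

\end{document}
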